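# A short proof of the Klász–Marczinzik–Thomas theorems on Auslander regular algebras and Coxeter matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klász, Marczinzik and Thomas characterised Auslander–Gorenstein algebras by the grades of their simple modules and identified Iyama's grade permutation with the Auslander–Reiten permutation. They then showed that, for an Auslander regular algebra, this permutation triangularises the Coxeter matrix. We derive these results from one dimension-shifting lemma. We do not assume the existence of either permutation, and we use no left–right symmetry theorem. We also give a short proof of their Coxeter matrix characterisation of distributive lattices.

## 1. The theorems

Let $A$ be a finite-dimensional algebra over a field $K$, and let $D=\operatorname{Hom}_K(-,K)$. Modules are finitely generated right modules unless stated otherwise. Let $P_i=e_iA$, $I_i=D(Ae_i)$ and $S_i$, for $1\le i\le n$, represent the indecomposable projective, indecomposable injective and simple modules. Put
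$$g_i=\operatorname{grade}S_i=\inf\{d\ge 0:\operatorname{Ext}^d(S_i,A)\neq0\}.$$

Write $E^d(X)$ for the $d$-th term of the minimal injective coresolution of $X$. The *Auslander condition* says that $\operatorname{pd}E^d(A)\le d$ for all $d\geq 0$. The algebra is *Auslander–Gorenstein* if in addition $\operatorname{id}A_A<\infty$. It is *Auslander regular* if moreover it has finite global dimension.

The Cartan matrix $\omega$ has entries $\omega_{ij}=\dim_K e_jAe_i$. When the global dimension is finite, the *Coxeter matrix* is $C=-\omega^T\omega^{-1}$. For a permutation $\sigma$, let $\Pi_\sigma$ be the permutation matrix with ones in the positions $(\sigma(i),i)$.

We prove all three theorems stated in the introduction of [KMT].

**Theorem A.** *The algebra $A$ is Auslander–Gorenstein if and only if $\operatorname{pd}I_i=g_i<\infty$ for all $i$. In this case there is a permutation $\sigma$ such that the following hold for every $i$.*

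1. *The minimal projective resolution of $I_i$ ends in degree $g_i$ with $P_{\sigma(i)}$. The minimal injective coresolution of $P_{\sigma(i)}$ ends in degree $g_i$ with $I_i$.*
2. *$\operatorname{top}D\operatorname{Ext}^{g_i}(S_i,A)\cong S_{\sigma(i)}$.*

Property (1) defines the Auslander–Reiten permutation, and property (2) defines Iyama's grade permutation. So both exist and they coincide.

**Theorem B.** *Let $A$ be Auslander regular, with its simple modules in an admissible order, meaning $g_1\ge\dots\ge g_n$. Then $C=\Pi_\sigma U$, where $\sigma$ is the grade permutation and $U$ is upper triangular with $U_{ii}=(-1)^{g_i+1}$.*

Thus $C$ has a Bruhat decomposition $U_1\Pi U_2$ with $U_1=\mathrm{id}$, and its permutation is the grade permutation.

**Theorem C.** *Let $R$ be a finite lattice, listed along a linear extension, and let $C$ be the Coxeter matrix of its incidence algebra $KR$. Then $R$ is distributive if and only if the first nonzero entries of the rows of $C$ lie in distinct columns. In this case $KR$ is Auslander regular and $C=\Pi_\sigma U$, where $U$ is upper triangular and $\sigma$ is the grade permutation. Moreover, $\sigma$ is rowmotion.*

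### Previous proofs

In [KMT], Theorem B is deduced from Theorem A. The proof of Theorem A relies on four substantial results:

- the Auslander–Reiten bijection [AR, Proposition 5.4];
- Iyama's bijection [I, Theorem 2.10], together with a statement about composition factors taken from its proof;
- the left–right symmetry of the Auslander condition [FGR, Theorem 3.7];
- the left–right symmetry of finite self-injective dimension under that condition [AR, Corollary 5.5].

It also uses Gorenstein projective modules to show that grades are finite, and higher Auslander–Reiten translates to bound them.

Klász, Kleinau, Marczinzik and Marquardt [KKMM] later characterised Auslander–Gorenstein algebras by the existence of these bijections. Their §2.1 gives a second route to the equality of the two permutations, given Iyama's theorem and finite self-injective dimension on both sides. Shen [S] extended the grade criterion to Noether algebras. His finiteness argument again uses Iyama's theorem and left–right symmetry.

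For Theorem C, Iyama and Marczinzik [IM] proved that distributive lattices have Auslander regular incidence algebras, with grade permutation equal to rowmotion. The factorisation $C=\Pi U$ was extended to naturally labelled acyclic Auslander regular algebras in [KKM, Theorem 4.6]. The link with rowmotion was extended to semidistributive lattices in [D+]. The only earlier proof I know that $C=\Pi U$ forces distributivity is [KMT, §4]. It reduces to a minimal non-distributive upper interval, describes such lattices by order filters, and runs an induction with several cases involving Euler characteristics.

### What is new

The contribution is the proofs. They use only textbook facts, and none of the results listed above is an input. There are three main simplifications.

1. **Iyama's theorem and the comparison of the permutations become one step.** Composing two surjections shows that every nonzero submodule of $L=\operatorname{Ext}^{g_i}(S_i,A)$ contains $e_{\sigma(i)}L\ne0$.
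2. **Both symmetry theorems are eliminated.** The finiteness assertions follow because an injective self-map of $\{1,\dots,n\}$ is surjective.
3. **Distributivity follows from a single row of $C$.** No reduction or structure theorem is needed.

Lemma 1(b) and the bijection in Step 1 below are in the spirit of [AR, §5], and I claim no novelty for those statements. The passage from Theorem A to Theorem B is the computation of [KMT], written so that their assumption that $A$ is a quiver algebra is unnecessary. The resolutions in §5.4 are the antichain resolutions of [IM]. The plan of proving that irreducible elements are prime is also used in [KKMM, §3.2], under a homological hypothesis. The additional point here is to control cancellation in the entries of $C$.

## 2. The lemma

For $\xi\in\operatorname{Ext}^r(X,Y)$ and maps $f:Y\to Y'$ and $h:X'\to X$, write $f\xi$ and $\xi h$ for the induced classes. If $h$ is an inclusion, we also write $\xi|_{X'}$. Syzygies $\Omega^r$ are taken in minimal projective resolutions.

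Break the minimal injective coresolution of a module $Q$ into exact sequences
$$0\to Z^d\to E^d\to Z^{d+1}\to0,\qquad Z^0=Q. \tag{2.1}$$
We write $Z^d(Q)$ when $Q$ needs to be specified. Let $\varepsilon\in\operatorname{Ext}^r(Z^r,Q)$ be the class of
$$0\to Q\to E^0\to\dots\to E^{r-1}\to Z^r\to0,$$
with $\varepsilon=\mathrm{id}_Q$ if $r=0$. We use two standard facts.

**(F1)** The map $\operatorname{Hom}(X,Z^r)\to\operatorname{Ext}^r(X,Q)$, $h\mapsto\varepsilon h$, is onto for every $X$. It is bijective when $X$ is simple.

Indeed, for $r\ge1$ its kernel consists of the maps that factor through $E^{r-1}\to Z^r$, and this map kills the socle of $E^{r-1}$. Dually:

**(F2)** $\operatorname{Ext}^r(X,T)\cong\operatorname{Hom}(\Omega^rX,T)$ when $T$ is simple.

By (F1), $I_i$ is a summand of $E^d(Q)$ exactly when $\operatorname{Ext}^d(S_i,Q)\neq0$. So $g_i$ is the first degree in which $I_i$ occurs in the minimal injective coresolution of some projective module. In particular,
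$$\text{the Auslander condition holds}\iff \operatorname{pd}I_i\le g_i\ \text{ for all } i. \tag{2.2}$$

**Lemma 1.** *Assume the Auslander condition. Let $Q$ be projective, let $r\ge0$, and put $Z=Z^r(Q)$.*

*(a) We have $\operatorname{pd}Z\le r$. For every module $N$, the map $\operatorname{Hom}(Q,N)\to\operatorname{Ext}^r(Z,N)$, $f\mapsto f\varepsilon$, is onto.*

*(b) If $Q$ is indecomposable and $Z\neq0$, then $Z$ is indecomposable, $\Omega^rZ\cong Q$, and $\operatorname{pd}Z=r$.*

*Proof.* (a) Since $\operatorname{pd}E^d\le d$, induction along (2.1) gives $\operatorname{pd}Z^d\le d$. For the same reason we have exact sequences
$$\operatorname{Ext}^d(Z^d,N)\to\operatorname{Ext}^{d+1}(Z^{d+1},N)\to\operatorname{Ext}^{d+1}(E^d,N)=0.$$
Up to sign, $f\mapsto f\varepsilon$ is the composite of these surjective connecting maps for $0\le d<r$.

(b) By (a) and (F2), the module $\Omega^rZ$ is projective, and
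$$\dim\operatorname{Hom}(\Omega^rZ,T)\le\dim\operatorname{Hom}(Q,T)$$
for every simple $T$. Hence $\Omega^rZ$ is zero or isomorphic to $Q$.

Every nonzero summand $X$ of $Z$ contains a simple module $S$, and $\varepsilon|_S\neq0$ by (F1). Thus $\varepsilon|_X\ne0$, and so $\Omega^rX\neq0$. Since $\Omega^r$ preserves direct sums, $Z$ is indecomposable and $\Omega^rZ\cong Q$. In particular $\operatorname{pd}Z=r$. ∎

## 3. Proof of Theorem A

**Step 1: the permutation and the grades.** Let $A$ be Auslander–Gorenstein. Fix $j$ and put $r=\operatorname{id}P_j<\infty$. Then $Z^r(P_j)=E^r(P_j)$ is a nonzero injective module. By Lemma 1(b) it is isomorphic to some $I_i$, whose minimal projective resolution ends in degree $r$ with $P_j$.

Thus $i$ determines $j$. The map $j\mapsto i$ is therefore injective, hence a permutation. Let $\sigma$ be its inverse. Since $I_i$ occurs in degree $r$, (2.2) gives
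$$g_i\le r=\operatorname{pd}I_i\le g_i .$$
So $\operatorname{pd}I_i=g_i<\infty$ for every $i$, and (1) holds.

**Step 2: $\sigma$ is the grade permutation.** Keep $A$ Auslander–Gorenstein. Fix $i$, and put $S=S_i$, $r=g_i$ and $e=e_{\sigma(i)}$. Consider the left $A$-module $L=\operatorname{Ext}^r(S,A)$. By Step 1 and (F1),
$$\operatorname{id}(eA)=r\qquad\text{and}\qquad eL=\operatorname{Ext}^r(S,eA)\neq0.$$

Let $0\neq\xi\in L$, and put $Z=Z^r(A)$. By (F1), $\xi=\varepsilon u$ for a nonzero, hence injective, map $u:S\to Z$. Consider
$$\operatorname{Hom}(A,eA)\longrightarrow\operatorname{Ext}^r(Z,eA)\longrightarrow\operatorname{Ext}^r(S,eA),\qquad f\mapsto f\varepsilon\mapsto f\varepsilon u=f\xi .$$
The first map is onto by Lemma 1(a). The second is onto because $\operatorname{Ext}^{r+1}(Z/uS,eA)=0$. The maps $A\to eA$ are the left multiplications by elements of $eA$, so
$$eA\,\xi=eL .$$

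Thus every nonzero submodule of $L$ contains $eL\neq0$. It follows that $L$ has exactly one simple submodule, and that $e$ does not annihilate it. Hence $\operatorname{soc}L\cong DS_{\sigma(i)}$. Applying $D$ gives (2).

**Step 3: the converse.** Suppose that $\operatorname{pd}I_i=g_i<\infty$ for all $i$. The Auslander condition holds by (2.2). It remains to show that each $P_j$ has finite injective dimension.

Fix $i$, and put $S=S_i$, $I=I_i$ and $r=g_i$. Let $\theta\in\operatorname{Ext}^r(I,Q_r)$ be the class of the minimal projective resolution
$$0\to Q_r\to\dots\to Q_0\to I\to0.$$
For $d<r$ we have $\operatorname{Ext}^d(S,Q_d)=0$, so the connecting map
$$\operatorname{Ext}^d(S,\Omega^dI)\to\operatorname{Ext}^{d+1}(S,\Omega^{d+1}I)$$
is injective. The composite of these maps sends the inclusion $S\subseteq I$ to $\pm\theta|_S$. Hence $\theta|_S\neq0$.

By (F1), $\theta=\varepsilon h$ for some $h:I\to Z^r(Q_r)$. Then $h$ is nonzero on $S=\operatorname{soc}I$, so $h$ is injective and $I$ is a summand of $Z^r(Q_r)$. The latter is a direct sum of modules $Z^r(P_j)$, each of which is zero or indecomposable by Lemma 1(b). By Krull–Schmidt, $I\cong Z^r(P_j)$ for some $j$.

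So each $I_i$ is the last term of a finite minimal injective coresolution of some $P_j$. Distinct $i$ require distinct $j$, so all $n$ modules $P_j$ arise. Hence $\operatorname{id}A_A<\infty$. ∎

By (1), both $\operatorname{id}A_A$ and $\operatorname{id}{}_AA=\operatorname{pd}D({}_AA)$ equal $\max_i g_i$. So the theorem also holds if the definition of Auslander–Gorenstein requires finite self-injective dimension on both sides.

## 4. Proof of Theorem B

Each simple module has a finite projective resolution. Hence the columns of $\omega$, which are the vectors $(\dim P_je_k)_k$, span $\mathbb Q^n$, and $\omega$ is invertible.

Define a matrix $B$ by
$$B_{ji}=\sum_d(-1)^d\cdot\big(\text{multiplicity of $I_i$ in }E^d(P_j)\big).$$
Apply the exact functor $X\mapsto Xe_k$ to the coresolution of $P_j$ and count dimensions. Since $\dim P_je_k=\omega_{kj}$ and $\dim I_ie_k=\omega_{ik}$, we get $\omega_{kj}=\sum_iB_{ji}\omega_{ik}$. Thus $\omega^T=B\omega$ and $C=-B$.

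By Theorem A, the coresolution of $P_{\sigma(k)}$ ends in degree $g_k$ with $I_k$. If $I_i$ occurs in an earlier degree $d$, then $g_i\le d<g_k$, so $i>k$ by admissibility. Hence the first nonzero entry of row $\sigma(k)$ of $C$ lies in column $k$ and equals $(-1)^{g_k+1}$. Setting $U_{ki}=C_{\sigma(k),i}$ gives the required factorisation $C=\Pi_\sigma U$. ∎

The permanent is unchanged by permuting rows or columns. So for any ordering of the simple modules we recover the corollary of [KMT] that
$$\operatorname{per}C=\prod_i(-1)^{g_i+1}=\pm1.$$

## 5. Proof of Theorem C

### 5.1. A formula for the Coxeter matrix

Write $[\,\cdot\,]$ for the truth value, $0$ or $1$, of a statement. The empty meet is the greatest element $\hat1$.

Call $m\in R$ *irreducible* if $m=\bigwedge F$ implies $m\in F$. Call it *prime* if $\bigwedge F\le m$ implies $f\le m$ for some $f\in F$. In both definitions $F$ ranges over all subsets of $R$, including the empty set.

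Recall that $R$ is distributive if and only if every irreducible element is prime. Indeed, in a distributive lattice $\bigwedge F\le m$ gives $m=\bigwedge_{f\in F}(m\vee f)$, so irreducibles are prime. Conversely, every element is a meet of irreducibles. If these are all prime, then $x\mapsto\{m\text{ irreducible}:x\not\le m\}$ embeds $R$ as a sublattice of a power set.

For $x\in R$, let $M(x)$ be the antichain of maximal elements of $\{y:x\not\le y\}$. Each $m\in M(x)$ is irreducible, because every element strictly above $m$ is $\ge x$. Since $M(x)$ is an antichain, for a prime $p\in M(x)$ and any $F\subseteq M(x)$ we have
$$p\in F\iff\bigwedge F\le p. \tag{5.1}$$

The Cartan matrix of $KR$ is $\omega_{zy}=[y\le z]$. So $C$ is determined by the equations $\sum_zC_{xz}[y\le z]=-[x\le y]$. On the other hand,
$$[x\le y]=\prod_{m\in M(x)}\big(1-[y\le m]\big)=\sum_{F\subseteq M(x)}(-1)^{|F|}\Big[y\le\bigwedge F\Big].$$
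Therefore
$$C_{xz}=-\sum_{F\subseteq M(x),\ \bigwedge F=z}(-1)^{|F|}. \tag{5.2}$$

### 5.2. Distributivity gives distinct leading columns

Let $R$ be distributive. By (5.1), distinct subsets of $M(x)$ have distinct meets, so nothing cancels in (5.2). The first nonzero entry of row $x$ therefore lies in column
$$w(x)=\bigwedge M(x).$$

Every irreducible element $\ge w(x)$ is prime, so it is $\ge$ some member of $M(x)$. Hence $M(x)$ consists of the minimal irreducibles $\ge w(x)$. Thus $w(x)$ determines $M(x)$, which determines $x$. So $w$ is injective.

### 5.3. Distinct leading columns give distributivity

Suppose the first nonzero entries lie in distinct columns, but $R$ is not distributive. Let $m$ be the last irreducible element in the linear extension that is not prime. As $C$ is square, some row $x$ has its first nonzero entry in column $m$. By (5.2) and irreducibility, $m\in M(x)$.

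If $M(x)=\{m\}$, then $\{y:y\not\le m\}=\{y:y\ge x\}$ is closed under meets, and $m$ is prime. So $M(x)\setminus\{m\}$ is nonempty.

For any $p\in M(x)\setminus\{m\}$, the only subset of $M(x)$ with meet $p$ is $\{p\}$. Hence $C_{xp}=1$, so $p$ comes after $m$. By the choice of $m$, all members of $M(x)\setminus\{m\}$ are therefore prime.

Fix one such $p$, and suppose $F\subseteq M(x)$ has meet $m\wedge p$. By (5.1), the sets $F$ and $\{m,p\}$ agree outside $m$. Also $F\neq\{p\}$, since $p\not\le m$. So $F=\{m,p\}$, and (5.2) gives
$$C_{x,\,m\wedge p}=-1.$$
But $m\wedge p<m$, so this entry precedes column $m$. This contradicts the choice of $x$.

### 5.4. Identifying the permutation

Let $R$ be distributive and $A=KR$. The global dimension is finite because the quiver is acyclic. The module $P_x$ is one-dimensional at each $y\ge x$ and zero elsewhere. The module $I_z$ is one-dimensional at each $y\le z$ and zero elsewhere.

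The canonical surjections $I_z\to I_{z'}$ for $z'\le z$, taken with the usual simplicial signs, give a complex
$$0\to P_x\to I_{\hat1}\to\bigoplus_{\substack{F\subseteq M(x)\\|F|=1}}I_{\bigwedge F}\to\bigoplus_{\substack{F\subseteq M(x)\\|F|=2}}I_{\bigwedge F}\to\dots\to I_{w(x)}\to0. \tag{5.3}$$
At a vertex $y\ge x$ this is $0\to K\xrightarrow{\sim}K\to0$. At any other vertex $y$, it is the augmented cochain complex of the simplex on the nonempty set $\{m\in M(x):y\le m\}$. So (5.3) is exact. It is a minimal coresolution because, by (5.1), no indecomposable injective occurs twice.

Dually, let $J(z)$ be the set of minimal elements of $\{y:y\not\le z\}$. Then the minimal projective resolution of $I_z$ ends in degree $|J(z)|$ with $P_{\bigvee J(z)}$.

For a prime $m$, the set $\{y:y\not\le m\}$ is closed under meets, so it has a least element. For $F\subseteq M(x)$, the set
$$\Big\{y:y\not\le\bigwedge F\Big\}=\bigcup_{m\in F}\{y:y\not\le m\}$$
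therefore has at most $|F|$ minimal elements. Thus $\operatorname{pd}I_{\bigwedge F}\le|F|$, and (5.3) shows that $A$ is Auslander regular.

By Theorem A and (5.3), the grade permutation satisfies $\sigma(w(x))=x$. By §5.2, row $\sigma(z)$ of $C$ has its first nonzero entry in column $z$. So $C=\Pi_\sigma U$ with $U$ upper triangular.

Finally, the projective resolution of $I_z$ gives $\sigma(z)=\bigvee J(z)$. Write $R$ as the lattice of order ideals of a poset $X$. Then $J(z)$ consists of the principal ideals generated by the minimal elements of $X\setminus z$. Their union is, by definition, the image of $z$ under rowmotion. ∎
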